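\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}

\title[Finiteness criteria for common zeros of iterates]
{Sharp finiteness criteria for common zeros of iterates of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P30, 37F10}
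\keywords{arithmetic dynamics, iterated rational functions, common zeros, commuting maps, dynamical Mordell--Lang}

\begin{document}

\begin{abstract}
Noytaptim and Zhong proved that for compositionally independent $f,g\in\C(X)$ only finitely many $\lambda$ satisfy $f^n(\lambda)=g^n(\lambda)=c(\lambda)$ for some $n$, apart from some families of automorphisms. We replace independence by necessary and sufficient conditions. If $f$ and $g$ have degree at least two and $c$ is nonconstant, then $f^m(\lambda)=g^n(\lambda)=c(\lambda)$ has infinitely many solutions exactly when $f$ and $g$ have a common iterate, unless all three maps come from one algebraic group. For automorphisms we allow $m\ne n$ and show that no independent pair is exceptional when $\deg c\neq1$. For $m=n$ we bound the number of solutions in terms of $\deg c$ alone, outside an explicit list. We also prove, for arbitrary $f,g,c$, that the exponents $n$ admitting a solution on $\P^1$ form a finite union of arithmetic progressions. This answers a question of G.-R. Zhang.
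\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background.}
The study of common zeros of iterates began with a theorem about integers. Bugeaud, Corvaja and Zannier \cite{BCZ03} proved that $\log\gcd(a^n-1,b^n-1)=o(n)$ when $a,b\ge2$ are multiplicatively independent. Ailon and Rudnick \cite{AR04} found that for complex polynomials the corresponding greatest common divisors all divide one polynomial. Ostafe \cite{Os16} then asked what happens when powers are replaced by iterates. We write $f^n$ for the $n$-th iterate of $f$, and constants have degree $0$.

\begin{defn}
Let $f,g,c\in\C(X)$, with $f$ and $g$ nonconstant. A \emph{solution} is a triple $(\lambda,m,n)$, with $\lambda\in\P^1(\C)$ and $m,n\ge1$, such that
\[
f^m(\lambda)=g^n(\lambda)=c(\lambda),\qquad f^m\neq c,\qquad g^n\ne c .
\]
We denote by $Z=Z(f,g,c)$ the set of points $\lambda$ occurring in a solution, and by $Z_\Delta\subseteq Z$ the set of those occurring in a solution with $m=n$. The maps $f,g$ are \emph{compositionally independent} if they freely generate a semigroup.
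\end{defn}

Hsia and Tucker \cite{HT17} obtained the first finiteness theorems for $Z$ and $Z_\Delta$, for independent polynomials. Noytaptim and Zhong \cite{NZ25} treated independent rational functions. They proved that $Z$ is finite if one of $f,g$ has degree at least two. For two automorphisms they proved that $Z_\Delta$ is finite unless $(f,g)$ lies in one of two families.

Yang and Zhong \cite{YZ26} gave a new approach to automorphisms through the Mordell--Lang theorem. It allows two different targets, and it parametrizes the targets that give infinitely many solutions, except when both maps are parabolic. They deduced that $Z$ is finite for independent \emph{polynomials} of all degrees and a polynomial $c$. They also introduced, as a case of a question of Xie, sets such as
\[
S(f,g,c)=\{n\ge1:\ f^n(\lambda)=g^n(\lambda)=c(\lambda)\text{ for some }\lambda\in\P^1(\C)\}.
\]
They showed that this set is a finite union of arithmetic progressions for automorphisms, and that so is its affine analogue for polynomials. (A single integer counts as a progression.) G.-R. Zhang \cite[Theorem 1.12]{Zh26} obtained the same conclusion for non-special $f$, in the sense defined below, when $\deg f=\deg g$ or $c$ is constant. He asked whether it always holds \cite[Question 1.13(1)]{Zh26}.

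\subsection{Statement of main results.}
We begin with automorphisms. If one of them has finite order, then $Z$ is clearly finite. If $f\in\Aut(\P^1_\C)$ has infinite order, there is a M\"obius coordinate $u$ such that either $u\circ f=u+1$, in which case $f$ is \emph{parabolic}, or $u\circ f=\alpha u$ with $\alpha$ not a root of unity. Let $v$ and $\delta$ play the same roles for $g$. Below, $N(k)$ is a number depending only on $k$.

\begin{thm}\label{thm:aut}
Let $f,g\in\Aut(\P^1_\C)$ have infinite order. Then $Z(f,g,c)$ is finite for every $c\in\C(X)$ with $\deg c\ne1$ if and only if neither of the following holds:
\begin{enumerate}
\item $f$ and $g$ have a common iterate;
\item up to order and simultaneous conjugation, $f=\alpha X$ and $g=X+1$, where $\alpha^r$ is an integer $\ge2$ for some $r\in\Z$.
\end{enumerate}
If \textup{(1)} fails and neither map is parabolic, then $\#Z\le N(\deg c)$ whenever $\deg c\neq1$.
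\end{thm}

The pairs in (2) satisfy $f^r\circ g=g^\ell\circ f^r$ or $g\circ f^{-r}=f^{-r}\circ g^\ell$, where $\ell=\alpha^r$, according to the sign of $r$. So they are not independent. Together with \cite[Propositions 4.3 and 4.4]{NZ25} this gives the following statement, which has no exceptional pairs and no restriction on the exponents.

\begin{cor}
If $f,g\in\C(X)$ are compositionally independent and $\deg c\ne1$, then $Z(f,g,c)$ is finite.
\end{cor}

For equal exponents we obtain a uniform bound and the exact list of exceptional triples. In the next statement and in Section \ref{sec:aut}, exponents on coordinates and on the functions $A,B$ denote ordinary powers.

\begin{thm}\label{thm:autdiag}
Let $f,g\in\Aut(\P^1_\C)$ have infinite order, with $f^n\ne g^n$ for all $n\geq1$, and let $c\in\C(X)$. Then $\#Z_\Delta\le N(\deg c)$, unless $c$ is an automorphism other than the identity and one of the following holds:
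\begin{enumerate}
\item after a simultaneous conjugation, $f=X+\beta$, $g=X/(\gamma X+1)$ and $c=-\beta/(\gamma X)$, with $\beta,\gamma\in\C^*$;
\item $f$ and $g$ are not parabolic and do not commute, and there are coprime nonzero integers $p,q$ such that $\zeta=\alpha^p\delta^q$ is a root of unity and $W=u^pv^q$ satisfies $W\circ c=\zeta^nW$ for some $n\ge1$.
\end{enumerate}
In both cases $Z_\Delta$ is infinite.
\end{thm}

In higher degree, maps coming from algebraic groups need separate treatment. Let either $\Lambda=\Z$ and $U=\{1\}$ or $\{\pm1\}$, or let $\Lambda\subset\C$ be a lattice and $U$ a nontrivial group of roots of unity preserving it. Let $\Theta$ be a meromorphic function inducing an embedding $(\C/\Lambda)/U\hookrightarrow\P^1(\C)$. Up to a M\"obius map, $\Theta$ is $e^{2\pi iz}$, $\cos2\pi z$ or an elliptic function. Put $\cO=\{\alpha\in\C:\alpha\Lambda\subseteq\Lambda\}$ and $V=\Q\Lambda$.

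\begin{defn}
A rational function $w$ is \emph{$\Theta$-affine} if $w(\Theta(z))=\Theta(\alpha z+s)$ for some $\alpha\in\cO$ and $s\in V$. A map of degree at least two is \emph{special} if it is $\Theta$-affine for some $\Theta$. The triple $(f,g,c)$ is \emph{special} if its three members are $\Theta$-affine for the same $\Theta$.
\end{defn}

The special maps are the Latt\`es maps and the conjugates of $X^{\pm d}$ and of $\pm$Chebyshev polynomials \cite{Mi06}. For a special triple write
\[
f^m(\Theta(z))=\Theta(\alpha^mz+a_m),\quad g^n(\Theta(z))=\Theta(\beta^nz+b_n),\quad c(\Theta(z))=\Theta(\gamma z+s).
\]
The point $\lambda=\Theta(z)$ satisfies $f^m(\lambda)=g^n(\lambda)=c(\lambda)$ if and only if, for some $\zeta,\eta\in U$,
\begin{equation}\label{eq:system}
(\alpha^m-\zeta\gamma)z=\zeta s-a_m,\qquad(\beta^n-\eta\gamma)z=\eta s-b_n\qquad\text{in }\C/\Lambda .
\end{equation}
Recall also that a point is \emph{exceptional} for $f$ if its backward orbit is finite.

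\begin{thm}\label{thm:main}
Let $f,g,c\in\C(X)$ with $\deg f\ge2$ and $\deg f\ge\deg g\ge1$. If $\deg g=1$, then $Z$ is finite. If $\deg g\ge2$, the following hold.
\begin{enumerate}
\item Suppose that the triple is not special and $c$ is nonconstant. Then $Z$ is infinite if and only if $f$ and $g$ have a common iterate.

The set $Z_\Delta$ is infinite if and only if either $f^n=g^n$ for some $n\geq1$, or $\deg c=1$ and, for infinitely many $n$, both $f^n\circ c^{-1}$ and $g^n\circ c^{-1}$ are iterates of one rational function $h_n$.
\item Suppose that the triple is not special and $c$ is constant. Then $Z$ is infinite if and only if $c$ is not exceptional for $f$ and there is a solution $(\lambda,m,n)$ such that $g^{n+b}=g^n\circ f^a$ for some $a,b\ge1$.

The set $Z_\Delta$ is infinite if and only if this holds with $m=n$ and, in addition, $\deg f=\deg g$ or $c$ is periodic under $f$.
\item Suppose that the triple is special. Then $Z$ is infinite if and only if the subgroups $\ker(\alpha^m-\zeta\gamma)\cap\ker(\beta^n-\eta\gamma)$ of $\C/\Lambda$ have unbounded order, as \eqref{eq:system} ranges over the solvable systems with $f^m\ne c$ and $g^n\ne c$. The same holds for $Z_\Delta$ with $m=n$.
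\end{enumerate}
\end{thm}

For example, $f=X^2+1$ and $g=-f$ satisfy $f\circ g=f\circ f$, so they are not independent. They have no common iterate, and hence $Z$ is finite for every nonconstant $c$. For $c=0$ it is infinite.

Our last theorem answers Zhang's question.

\begin{thm}\label{thm:rec}
For all nonconstant $f,g\in\C(X)$ and all $c\in\C(X)$, the set $S(f,g,c)$ is a finite union of arithmetic progressions.
\end{thm}

\begin{rmk}
Two matters are not settled here.
\begin{enumerate}
\item[(i)] Theorem \ref{thm:main}(3) reduces the special case to greatest common divisors of numbers, but it does not decide when these are bounded. For $(X^2,X^3,X^7)$ the set $Z$ is infinite, because $2$ and $3$ are primitive roots modulo all powers of $5$. The set $Z_\Delta$ is finite if and only if $\gcd(2^n-7,3^n-7)$ is bounded, and we do not know whether it is.
\item[(ii)] In degree at least two we prove no bound for $\#Z$ in terms of the degrees alone. For $c=X$ this concerns common periodic points, for which see Ji and Yap \cite{JY26}.
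\end{enumerate}
\end{rmk}

\subsection{Proof strategy.}
For automorphisms we follow Yang and Zhong \cite{YZ26} in turning solutions into points on a curve in a two-dimensional commutative group. Our addition is to exploit the fact that both equations have the same target. If the curve is a coset in $\G_m^2$, then $c$ preserves a rational function up to a scalar, so it has degree one. If a parabolic map is present, we study the places at infinity and apply the theorems of Siegel and Runge.

In higher degree, the equidistribution argument of \cite{HT17,NZ25} shows that $f$ and $g$ have the same preperiodic points. That already contradicts independence, but for us it is the starting point. Like Zhang \cite{Zh26}, we use the Levin--Przytycki relation, which suffices for constant $c$. For nonconstant $c$ we show that, after composition with an iterate of $f$, the target commutes with that iterate. This forces $c(\lambda)$ to be periodic for both maps. The equations then become fixed point conditions in a group of permutations of the periodic points. For special triples, Theorem \ref{thm:rec} follows from a $p$-adic continuity argument.

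\section{Preliminaries}

From now on $d=\deg f$, $e=\deg g$ and $k=\deg c$. We often use that, for any $m_0$, only finitely many $\lambda$ occur in solutions with $\min(m,n)\le m_0$. Statements in \cite{NZ25,Ye15,YZ26,Zh26} are numbered as in the arXiv versions.

\subsection{Preperiodic points and invariant measures.}
Let $\Prep(f)\subset\P^1(\C)$ be the set of preperiodic points of $f$.

\begin{prop}[\cite{NZ25}]\label{prop:prep}
If $d,e\ge2$ and $Z$ is infinite, then $\Prep(f)=\Prep(g)$.
\end{prop}

\begin{proof}
This is the part of \cite[Proposition 4.3]{NZ25} that does not use independence; see also \cite[\S3]{Zh26}. We recall the argument. We may assume that $f$ and $g$ have no common iterate. Work over the field $K$ generated over $\overline{\Q}$ by the coefficients of $f,g,c$, with the usual height if $K=\overline\Q$ and the function field height otherwise. Along a sequence of distinct points of $Z$ both canonical heights tend to $0$, so $\hat h_f=\hat h_g$ \cite[Lemma 4.1 and Proposition 4.2]{NZ25}. If $K=\overline\Q$, or if neither map is isotrivial, these heights vanish exactly at the preperiodic points \cite{Ba09}, and we are done.

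Otherwise conjugate so that, say, $f$ is defined over $\overline\Q$. The common zero set of the heights is then $\P^1(\overline\Q)$. Since $g$ preserves this set, $g$ is defined over $\overline\Q$. Every $\lambda\in Z$ solves a nontrivial equation $f^m=g^n$, so $\lambda$ and $c(\lambda)$ are algebraic. Hence $c$ is defined over $\overline\Q$ too, and the first case applies.
\end{proof}

For $d\ge2$, the measure of maximal entropy $\mu_f$ is the unique non-atomic probability measure with $f^*\mu_f=d\mu_f$ \cite{FLM83}. Put
\[
\cM_f=\{w\in\C(X)\setminus\C:\ w^*\mu_f=(\deg w)\mu_f\}.
\]
This is a semigroup, and $\mu_w=\mu_f$ for each $w\in\cM_f$ of degree at least two. If $f$ is not special, then neither is such a $w$, because being special is a property of the measure \cite{Zd90}. We need two rigidity theorems.

\begin{thm}[{Levin--Przytycki \cite{LP97}; see \cite[Theorem 1.7]{Ye15}}]\label{thm:LP}
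Let $f,g$ be non-special maps of degree at least two with $\mu_f=\mu_g$. Then some iterates $F=f^a$ and $G=g^b$ satisfy
\begin{equation}\label{eq:LP}
F\circ G=F\circ F,\qquad G\circ F=G\circ G .
\end{equation}
\end{thm}

\begin{thm}[{Ghioca--Nguyen--Ye \cite[Theorem 1.1]{GNY19}}]\label{thm:GNY}
Let $f\in\C(X)$ be non-special of degree at least two. An irreducible curve in $\P^1\times\P^1$ that dominates both factors and contains infinitely many points of $\Prep(f)^2$ is preperiodic under $(f,f)$.
\end{thm}

\begin{lem}\label{lem:inM}
Let $f$ be non-special of degree at least two. If a nonconstant $w\in\C(X)$ maps infinitely many points of $\Prep(f)$ into $\Prep(f)$, then $w\in\cM_f$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:GNY} to the graph of $w$. For some $i$, the image of $(f^i,f^i\circ w):\P^1\to\P^1\times\P^1$ is invariant under $(F,F)$, where $F$ is an iterate of $f$. Its normalization is a projective line, with projections $\pi_1,\pi_2$ and a self-map $\varphi$ such that $\pi_j\circ\varphi=F\circ\pi_j$. By uniqueness, both measures $\pi_j^*\mu_f/\deg\pi_j$ equal $\mu_\varphi$. Pulling back to the source, we find that $(f^i)^*\mu_f=d^i\mu_f$ and $(f^i\circ w)^*\mu_f=d^iw^*\mu_f$ are proportional.
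\end{proof}

\subsection{Special maps.}
Let $f$ be $\Theta$-affine of degree at least two, with linear part $\alpha$. Since $|\alpha|>1$, we have $\alpha^m\ne\zeta\alpha^{m'}$ for $m\ne m'$ and $\zeta\in U$. It follows that $\Prep(f)$ consists of $\Theta(V)$ and the at most two points omitted by $\Theta$.

\begin{lem}\label{lem:affine}
If $w\in\C(X)$ maps infinitely many points of $\Theta(V)$ into $\Theta(V)$, then $w$ is $\Theta$-affine.
\end{lem}

\begin{proof}
This is clear for constant $w$. Otherwise consider the algebraic curve $w(\Theta(z))=\Theta(z')$ in $(\C/\Lambda)^2$, which is $\G_m^2$ or the square of an elliptic curve. It has no horizontal or vertical component, and it contains infinitely many torsion points. By the Manin--Mumford theorem (\cite[Chapter 8]{La83}, \cite{Ra83}) it contains a torsion translate of a one-dimensional subgroup. Thus $w(\Theta(z))=\Theta(\alpha z+s)$ for some $\alpha\in\C^*$ and $s\in\C$, and the line $z'=\alpha z+s$ meets $V^2$. If $\omega\in\Lambda$, then $\alpha\omega$ is a period of $\Theta$, so it lies in $\Lambda$. Hence $\alpha\in\cO$, and then $s\in V$.
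\end{proof}

\subsection{Results from Diophantine geometry.}

\begin{thm}\label{thm:dioph}
\begin{enumerate}
\item[(i)] \textup{(Evertse--Schlickewei--Schmidt \cite{ESS02})} Let $a_i\in\C^*$. The number of solutions of $a_1x_1+\dots+a_jx_j=1$ in a subgroup of $(\C^*)^j$ of rank $r$, with no vanishing subsum on the left, is bounded in terms of $j$ and $r$.
\item[(ii)] \textup{(Schmidt \cite{Sc99})} Let $Q_i\in\C[X]$ be nonzero, and let $\alpha_i\in\C^*$ be such that no quotient $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity. The number of $n\in\Z$ with $\sum_iQ_i(n)\alpha_i^n=0$ is bounded in terms of $\sum_i(1+\deg Q_i)$.
\item[(iii)] \textup{(Siegel--Lang \cite[Chapter 8]{La83})} An irreducible affine curve with infinitely many points over a finitely generated subring of $\C$ has at most two places at infinity.
\item[(iv)] \textup{(Runge \cite[\S9.6]{BG06})} An irreducible plane curve with infinitely many points in $\Z^2$ is defined over $\Q$, and its places at infinity are all conjugate over $\Q$.
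\end{enumerate}
\end{thm}

By a \emph{coset} we mean a curve $X^pY^q=\kappa$ in $\G_m^2$, with $p,q$ coprime. The following consequence of (i) is well known.

\begin{lem}\label{lem:torus}
Let $\cC\subset\G_m^2$ be an irreducible curve, not a coset, whose equation has degree at most $D$ in each variable. The number of points of $\cC$ in a subgroup of rank at most two is bounded in terms of $D$.
\end{lem}

\begin{proof}
At each such point, some minimal subsum of the equation vanishes, and it has at least two terms. By Theorem \ref{thm:dioph}(i), the quotient of two of its monomials takes boundedly many values. So the point lies on one of boundedly many curves $X^iY^j=\kappa$ with $0<\max(|i|,|j|)\le D$. None of these contains $\cC$, and B\'ezout's theorem applies.
\end{proof}

\subsection{Multiplicities.}
If $w\ne c$, the equation $w=c$ has $\deg w+\deg c$ roots in $\P^1(\C)$, counted with multiplicity. Hsia and Tucker \cite{HT17} bounded such multiplicities for iterates of polynomials. We need the rational version.

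\begin{lem}\label{lem:mult}
Let $d\ge2$, let $c$ be nonconstant, and fix $\lambda\in\P^1(\C)$. The multiplicity of $\lambda$ as a root of $f^m=c$ is bounded as $m$ ranges over the integers with $f^m\ne c$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ is a root for infinitely many $m$. Then $c(\lambda)$ is periodic, of period $p$ say, and these $m$ are the integers $m_0+pt$ with $t\ge0$. Take local coordinates centered at $\lambda$ and $c(\lambda)$, and let $h$ and $\varphi$ be the germs of $f^{m_0}$ and $f^p$ there. We must bound $\ord(\varphi^t\circ h-c)$. If $\varphi'(0)=0$, this equals $\ord c$ for large $t$.

Suppose that $\varphi'(0)\ne0$. If the order is at least $M$ for two values $t<t'$, then subtraction gives $\ord(h)\ord(\varphi^{t'-t}-\id)\ge M$. So it suffices to bound $\ord(\varphi^j-\id)$ for $j\ge1$. This order is $1$ unless $\varphi'(0)^j=1$. If $\varphi'(0)$ has finite order $r$, then $\varphi^r=z+az^\nu+\cdots$ with $a\ne0$ and $\nu\geq2$, because $d\ge2$. Hence $\varphi^{rj}=z+jaz^\nu+\cdots$, and the order is $\nu$.
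\end{proof}

\section{Proof of Theorems \ref{thm:aut} and \ref{thm:autdiag}}\label{sec:aut}

In this section $f$ and $g$ are automorphisms of infinite order. Let $T_f$ be the centralizer of $f$ in $\Aut(\P^1_\C)$. The coordinate $u$ identifies $T_f$ with $\G_a$ or $\G_m$, and $f^m$ with $m$ or $\alpha^m$. The group $T_f$ acts simply transitively on the points not fixed by $f$.

We first dispose of two degenerate situations. If $f$ and $g$ commute, then $T_f=T_g$, and $f^m(\lambda)=g^n(\lambda)$ forces $f^m=g^n$ unless $\lambda$ is one of the at most two fixed points. If $c\in T_f$, or if $c$ is a constant fixed by $f$, then $Z$ consists of fixed points of $f$; the same goes for $g$. The asserted bounds hold in these situations, so we exclude them. In particular $T_f\cap T_g=\{\id\}$.

Define
\[
A=u\circ c-u\quad\text{if $f$ is parabolic},\qquad A=\frac{u\circ c}{u}\quad\text{otherwise},
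\]
and define $B$ from $g$ and $v$ in the same way. Both functions are nonconstant, of degree at most $k+1$. Let $\cC\subset T_f\times T_g$ be the closure of the image of $\Phi=(A,B)$. It is an irreducible curve, with an equation $Q(X,Y)=0$ of degree at most $k+1$ in each variable. If $\lambda$ is fixed by neither $f$ nor $g$, then $(\lambda,m,n)$ is a solution if and only if $\Phi(\lambda)=(f^m,g^n)$. Therefore
\begin{equation}\label{eq:count}
\#Z\le4+(k+1)\,\#\{(m,n):(f^m,g^n)\in\cC\}.
\end{equation}
Conversely, $Z$ is infinite if the set on the right is, because $\Phi$ misses only finitely many points of $\cC$. The same holds for $Z_\Delta$ with $m=n$.

\begin{lem}\label{lem:coset}
Suppose that neither map is parabolic and that $\cC$ is the coset $X^pY^q=\kappa$. Then $pq\ne0$, the function $W=u^pv^q$ satisfies $W\circ c=\kappa W$, and $k=1$.
\end{lem}

\begin{proof}
We have $pq\ne0$ because $A$ and $B$ are nonconstant, and $\kappa=A^pB^q=(W\circ c)/W$. Since $f$ and $g$ have different pairs of fixed points, $W$ is nonconstant. Comparing degrees gives $k=1$.
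\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:autdiag}]
We bound the number of $n$ with $(f^n,g^n)\in\cC$.

\smallskip
\noindent\textbf{Case I.} Exactly one map, say $g$, is parabolic. The condition is $Q(\alpha^n,n)=0$. Since $\alpha$ is not a root of unity, Theorem \ref{thm:dioph}(ii) gives the bound.

\smallskip
\noindent\textbf{Case II.} Both maps are parabolic. Their fixed points differ, so we may take $f=X+\beta$, $g=X/(\gamma X+1)$, $u=X/\beta$ and $v=1/(\gamma X)$. The equation $Q(n,n)=0$ has at most $2k+2$ roots, unless $\cC$ is the diagonal. The latter means that $(u-v)\circ c=u-v$. As $u-v$ has degree two and $c\neq\id$, this says that $c$ is the deck involution $-\beta/(\gamma X)$. For this $c$ every $n$ qualifies, and $Z_\Delta$ is infinite.

\smallskip
\noindent\textbf{Case III.} Neither map is parabolic. If $\cC$ is not a coset, Lemma \ref{lem:torus} gives the bound. If $\cC$ is the coset $X^pY^q=\kappa$, the condition is $\zeta^n=\kappa$, where $\zeta=\alpha^p\delta^q$. Either at most one $n$ qualifies, or $\zeta$ is a root of unity and $\kappa$ is a power of it. In the second case (2) holds by Lemma \ref{lem:coset}.

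Conversely, assume (2) with $c\neq\id$. Then $A^pB^q=\zeta^n$. If one of $A,B$ were constant, both would be, and $c$ would lie in $T_f\cap T_g$. So $\cC$ is the coset $X^pY^q=\zeta^n$. It contains $(f^{n'},g^{n'})$ for all $n'$ congruent to $n$ modulo the order of $\zeta$, and $Z_\Delta$ is infinite.
\end{proof}

\begin{rmk}
The targets in Theorem \ref{thm:autdiag}(2) preserve the divisor of $W$, so they are easy to list. If $f$ and $g$ have no common fixed point, then $|p|=|q|=1$, since otherwise $c$ fixes four points. If they have one, take $f=\alpha X$ and $g=\delta(X-1)+1$, so that $W=X^p(X-1)^q$. The possibilities are
\[
c=1-X,\qquad c=\frac{X}{X-1},\qquad c=\frac1X,\qquad \frac{c}{c-1}=\Big(\frac\alpha\delta\Big)^n\frac{X}{X-1},
\]
which occur when $\alpha\delta$, $\alpha^2/\delta$, $\delta^2/\alpha$, $\alpha/\delta$ respectively is a root of unity. This explains the families in \cite[Theorem 1.3]{NZ25}.
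\end{rmk}

\begin{rmk}
For parabolic maps there is no uniform bound when $m\ne n$ is allowed. Take $f=X+1$, $g=X/(1-X/\ell)$ and $c=\ell$, with $\ell$ a positive integer. Every divisor $\lambda$ of $\ell$ with $1\le\lambda<\ell$ lies in $Z$, with $m=\ell-\lambda$ and $n=\ell/\lambda-1$.
\end{rmk}

For Theorem \ref{thm:aut} we need one more lemma.

\begin{lem}\label{lem:laurent}
Let $L\in\C[t,t^{-1}]$ have different pole orders at $0$ and $\infty$, where the order is $0$ if there is no pole. Let $\beta\in\C^*$ not be a root of unity. If $L(\beta^m)\in\Z$ for infinitely many $m\geq1$, then $\beta^r\in\Z$ for some nonzero integer $r$.
\end{lem}

\begin{proof}
Let $\sigma$ be a field automorphism of $\C$. The curve $L(X)=L^\sigma(Y)$ contains infinitely many points $(\beta^m,\sigma(\beta)^m)$. By Lemma \ref{lem:torus}, infinitely many of them lie on a component that is a coset. Parametrizing it gives $L(x_0t^i)=L^\sigma(y_0t^j)$ with $i,j$ coprime. Comparing degrees gives $|i|=|j|=1$, and comparing pole orders gives $i=j$. So $Y/X$ is constant on this component, and $\sigma(\beta)/\beta$ is a root of unity.

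As this holds for every $\sigma$, the number $\beta$ is algebraic and $\beta^r\in\Q$ for some $r\ge1$. Extend each $p$-adic absolute value to $\C$. The integers $L(\beta^m)$ are bounded for it. Hence $|\beta|_p\le1$ for all $p$ if $L$ has a pole at $\infty$, and $|\beta|_p\ge1$ for all $p$ if $L$ has a pole at $0$. Thus $\beta^r$ or $\beta^{-r}$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
We first check that (1) and (2) are real exceptions. If $f^a=g^b$ and $\deg c=2$, the equations $A(\lambda)=f^{at}$ for $t\geq1$ give infinitely many points of $Z$. In (2), put $\ell=\alpha^r$. If $r>0$, take $c=X^2$ and $\lambda=\ell^t$, as in \cite[\S3]{HT17}. If $r<0$, take $c=-1$ and $\lambda=-\ell^t$.

Now assume that (1) and (2) fail and that $k\ne1$.

\smallskip
\noindent\textbf{Case I.} Neither map is parabolic. By Lemma \ref{lem:coset}, $\cC$ is not a coset. Lemma \ref{lem:torus} and \eqref{eq:count} bound $\#Z$ in terms of $k$.

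\smallskip
In the remaining cases we suppose that $Z$ is infinite and derive a contradiction.

\smallskip
\noindent\textbf{Case II.} Both maps are parabolic. In the coordinates used above,
\[
A=\frac{c-X}{\beta},\qquad B=\frac1\gamma\Big(\frac1c-\frac1X\Big).
\]
The curve $\cC$ has infinitely many points in $\Z^2$. By Theorem \ref{thm:dioph}(iv), $A$ and $B$ have the same poles, and the ratio of their pole orders is the same at each of them. At a zero or pole of $c$ in $\C^*$, exactly one of $A,B$ would have a pole. Hence $c=\kappa X^j$ with $\kappa\in\C^*$ and $j\in\Z$. If $j\ge0$, then $A$ has a pole at $\infty$ and $B$ does not. If $j=-k<0$, the pole orders of $(A,B)$ are $(k,1)$ at $0$ and $(1,k)$ at $\infty$. This forces $k=1$, a contradiction.

\smallskip
\noindent\textbf{Case III.} Only $g$ is parabolic, and there is no common fixed point. We claim that $\Phi:\P^1\dashrightarrow\cC$ is birational. Let $\iota$ be the involution that swaps the fixed points of $f$ and fixes that of $g$. It conjugates every element of $T_f$ or $T_g$ to its inverse.

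If the claim fails, then for general $x$ there is $x'\ne x$ with $\Phi(x)=\Phi(x')=(\sigma,\tau)$. Here $\sigma\ne\tau$, and both maps agree with $c$ at $x$ and at $x'$. They also both send $\iota(c(x))$ to $\iota(x)$, and $\iota(c(x))\ne x$ since $c\ne\iota$. Distinct automorphisms agree at no more than two points, so $x'=\iota(c(x))$ and $c(x')=\iota(x)$. Thus $c\circ\iota\circ c=\iota$, contrary to $k\neq1$. The claim follows.

The places at infinity of $\cC$ are therefore the zeros and poles of $A$ and the poles of $B$. If $c$ is constant, the three fixed points of $f$ and $g$ are such places. If $k\ge2$, then for each of these fixed points $y$ the fiber $c^{-1}(y)$ contains such a place: take any point other than $y$, or $y$ itself if $c$ is totally ramified there. So there are at least three places at infinity. This contradicts Theorem \ref{thm:dioph}(iii) for the ring $\Z[\alpha,\alpha^{-1}]$.

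\smallskip
\noindent\textbf{Case IV.} Only $g$ is parabolic, and there is a common fixed point. Take $f=\alpha X$ and $g=X+1$. Then $A=c/X$, $B=c-X$ and $X=B/(A-1)$, so $\Phi$ is birational. By Theorem \ref{thm:dioph}(iii), $A$ has a single zero and a single pole, and $B$ has no pole elsewhere. In a suitable M\"obius coordinate $t$ we therefore have $A=t^j$ and $B=L(t)$, with $j\ge1$ and $L$ a Laurent polynomial.

Choose $\beta$ with $\beta^j=\alpha$. For some $j$-th root of unity $\xi$, we have $L(\xi\beta^m)\in\Z$ for infinitely many $m$. If the pole orders of $L$ differ, Lemma \ref{lem:laurent} shows that a nonzero power of $\alpha$ is an integer. Squaring it gives (2), which we excluded.

So the pole orders are equal, and they are positive because $L$ is nonconstant. Then $X=L(t)/(t^j-1)$ has a pole at $t=0$. Being M\"obius in $t$, it equals $a/t+b$ with $a\ne0$, and $c=at^{j-1}+bt^j$. Hence $L=c-X$ has pole orders $1$ at $0$ and $k$ at $\infty$. This gives $k=1$, a contradiction.
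\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section we also write composition as juxtaposition.

\subsection{Maps commuting with a non-special map.}
For $F$ non-special of degree at least two, let $\Com(F)$ be the semigroup of nonconstant rational functions commuting with $F$. Let $P$ be the infinite set of periodic points of $F$. Part (i) below is Ritt's theorem \cite{Ri23}. The group in (ii) is closely related to the one studied by Pakovich \cite{Pa21}.

\begin{lem}\label{lem:group}
\begin{enumerate}
\item[(i)] Every $h\in\Com(F)$ of degree at least two has a common iterate with $F$. For every $h\in\Com(F)$ there are $h'\in\Com(F)$ and $j\ge1$ with $h'h=hh'=F^j$.
\item[(ii)] Restriction embeds $\Com(F)$ in the group of permutations of $P$. The permutations $hF^{-j}$, with $h\in\Com(F)$ and $j\ge0$, form a group $\Gamma$ in which $F$ is central. The degree extends to a homomorphism $\Gamma\to\Q^*$. Every nontrivial element of $\Gamma$ has finitely many fixed points.
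\item[(iii)] Given $h_2\in\Com(F)$, there is $j$ with the following property. If $h_1\in\Com(F)$, $i>j$ and $h_1F^i(x)=h_2(x)$, then $F^j(x)\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $F^*(h^*\mu_F)=(\deg F)h^*\mu_F$, so $h\in\cM_F$ by uniqueness. If $\deg h\ge2$, Theorem \ref{thm:LP} gives $h^bF^a=F^ah^b=F^{2a}$. Since $F^a$ is surjective, $h^b=F^a$. For arbitrary $h$, write $(hF)^b=F^j$ and take $h'=(hF)^{b-1}F$.

(ii) Each $h$ maps $P$ to itself. It does so bijectively by (i), since $F$ does, and its inverse on $P$ is $h'F^{-j}$. Rational functions that agree on $P$ are equal. This gives the embedding and shows that $\deg(hF^{-j})=\deg h/(\deg F)^j$ is well defined. A fixed point of $hF^{-j}$ is a root of $h=F^j$.

(iii) Choose $h'\in\Com(F)$ with $h'h_2=F^j$. The point $F^j(x)$ is fixed by $h'h_1F^{i-j}$. This map lies in $\Com(F)$ and has degree at least two, so it has a common iterate with $F$.
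\end{proof}

The next lemma brings maps that merely preserve the measure into this setting.

\begin{lem}\label{lem:commute}
Let $f$ be non-special of degree at least two.
\begin{enumerate}
\item[(i)] If $F$ and $G$ satisfy \eqref{eq:LP} and $w$ commutes with $G$, then $F^2w$ commutes with $F$.
\item[(ii)] If $c\in\cM_f$, then $f^\ell c\in\Com(f^\ell)$ for all sufficiently divisible $\ell$.
\item[(iii)] If $c\in\cM_f$, there is $m_0$ such that $c(\lambda)$ is periodic under $f$ whenever $f^m(\lambda)=c(\lambda)$ with $m\ge m_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $F^2w=FGw=FwG$. Hence
\[
F^2wF=FwGF=FwG^2=FG^2w=F^3w .
\]

(ii) The map $w=fc$ lies in $\cM_f$ and has degree at least two. Theorem \ref{thm:LP} gives iterates $F=f^a$ and $G=w^b$ satisfying \eqref{eq:LP}. By (i), $f^{2a+1}c$ commutes with $f^a$. So any multiple $\ell>2a$ of $a$ will do.

(iii) Take $F=f^\ell$ as in (ii), and write $m=r+\ell i$ with $0\le r<\ell$. Then $(Ff^r)F^i(\lambda)=(Fc)(\lambda)$. Let $j$ be given by Lemma \ref{lem:group}(iii) for $h_2=Fc$. If $i>j$, then $F^j(\lambda)$ is periodic, and hence so is $f^m(\lambda)=c(\lambda)$.
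\end{proof}

\subsection{The structure of infinite solution sets.}
We call a solution \emph{proper} if $f^m\ne g^n$.

\begin{prop}\label{prop:structure}
Suppose that $d,e\ge2$, that $(f,g,c)$ is not special, and that $Z$ is infinite.
\begin{enumerate}
\item[(i)] There are $a,b\ge1$ such that
\begin{equation}\label{eq:shift}
g^{n+b}=g^nf^a\qquad\text{for all }n\ge b .
\end{equation}
\item[(ii)] If infinitely many $\lambda$ occur in proper solutions, then $f$ is not special. If moreover $c$ is nonconstant, then $c\in\cM_f$, and $f$ and $g$ have a common iterate.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:prep}, $g$ maps $\Prep(f)$ to itself.

\smallskip
\noindent\textbf{Case I.} The map $f$ is $\Theta$-affine for some $\Theta$. Then so is $g$, by Lemma \ref{lem:affine}. Consider a solution with $\lambda=\Theta(z)$. For some $\zeta\in U$ we have $(\alpha^m-\zeta\beta^n)z=\zeta b_n-a_m$ in $\C/\Lambda$. If $\alpha^m=\zeta\beta^n$, this gives $f^m=g^n$. Otherwise $z\in V$, so both $\lambda$ and $c(\lambda)=f^m(\lambda)$ lie in $\Theta(V)$. Since $c$ is not $\Theta$-affine, Lemma \ref{lem:affine} shows that only finitely many $\lambda$ occur in proper solutions. As $Z$ is infinite, some solution is not proper. Hence $f^a=g^b$ for some $a,b$, and \eqref{eq:shift} holds.

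\smallskip
\noindent\textbf{Case II.} The map $f$ is not special. By Lemma \ref{lem:inM} we have $g\in\cM_f$, so there are iterates $F=f^a$ and $G=g^b$ satisfying \eqref{eq:LP}. Then $g^{n+b}=g^{n-b}GG=g^{n-b}GF=g^nF$ for $n\ge b$, which is (i). Now assume that $c$ is nonconstant and that infinitely many $\lambda$ occur in proper solutions.

\smallskip
\noindent\textbf{Step I.} \emph{All but finitely many of these $\lambda$ are preperiodic.} We may discard the solutions with $n<b$. Write $m=r+ai$ and $n=r'+bj$, with $0\le r<a$ and $b\le r'<2b$. By \eqref{eq:shift}, $f^m=f^rF^i$ and $g^n=g^{r'}F^j$. Put $\nu=\min(i,j)$ and $z=F^\nu(\lambda)$. Then
\begin{equation}\label{eq:reduced}
f^rF^{i-\nu}(z)=g^{r'}F^{j-\nu}(z)=c(\lambda).
\end{equation}
The maps $F^2f^r$ and $F^2g^{r'}$ lie in $\Com(F)$, by Lemma \ref{lem:commute}(i). Apply $F^2$ to \eqref{eq:reduced}. By Lemma \ref{lem:group}(iii) there is $j_0$, independent of the solution, such that $z$ is preperiodic if $|i-j|>j_0$. In that case so is $\lambda$.

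If $|i-j|\le j_0$, the first equality in \eqref{eq:reduced} is one of finitely many equations for $z$. It is nontrivial because the solution is proper. So $z$ lies in a fixed finite set, and hence so does $c(\lambda)$. As $c$ is nonconstant, this leaves finitely many $\lambda$.

\smallskip
\noindent\textbf{Step II.} \emph{The maps have a common iterate.} If $\lambda$ is preperiodic, then so is $c(\lambda)=f^m(\lambda)$. Step I and Lemma \ref{lem:inM} therefore give $c\in\cM_f=\cM_g$. Apply Lemma \ref{lem:commute}(iii) to $f$ and to $g$. For all but finitely many $\lambda\in Z$, the point $y=c(\lambda)$ is periodic under both maps. Choose $p\ge1$ with $F^p(y)=G^p(y)=y$. By \eqref{eq:LP} we have $G^p=GF^{p-1}$, so $x=F^{p-1}(y)$ satisfies $F(x)=y=G(x)$. There are infinitely many such $y$, hence infinitely many such $x$. Thus $F=G$. (Compare \cite[Theorem 1.5]{Ye15}.)
\end{proof}

It remains to understand equal exponents when the degrees differ.

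\begin{prop}\label{prop:classes}
Let $f$ be non-special of degree at least two, let $c\in\cM_f$, and suppose that $f^a=g^b$ with $a\ne b$. There is a modulus such that each residue class of exponents has one of the following properties:
\begin{enumerate}
\item[(i)] only finitely many $\lambda$ occur in solutions $(\lambda,n,n)$ with $n$ in the class;
\item[(ii)] $k=1$, and for all large $n$ in the class, both $f^nc^{-1}$ and $g^nc^{-1}$ are iterates of one rational function $h_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F=f^a=g^b$. After multiplying $a$ and $b$ by a common integer, we have $Fc\in\Com(F)$, by Lemma \ref{lem:commute}(ii). Also $f,g\in\Com(F)$. In the group $\Gamma$ of Lemma \ref{lem:group} define
\[
\bar c=(Fc)F^{-1},\qquad\varphi_n=f^n\bar c^{\,-1},\qquad\psi_n=g^n\bar c^{\,-1}.
\]
Note that $\deg\bar c=k$. Choose $c'\in\Com(F)$ with $c'Fc=F^j$, so that $F^j\bar c^{\,-1}=c'F$ in $\Gamma$. If $y=c(\lambda)$ lies in $P$, then $F^j(\lambda)=c'F(y)=F^j\bar c^{\,-1}(y)$. Hence, for $n\ge j\max(a,b)$,
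\begin{equation}\label{eq:transfer}
f^n(\lambda)=\varphi_n(c(\lambda)),\qquad g^n(\lambda)=\psi_n(c(\lambda))\qquad\text{whenever }c(\lambda)\in P .
\end{equation}
By Lemma \ref{lem:commute}(iii) it follows that, for every solution $(\lambda,n,n)$ with $n$ large, $c(\lambda)$ is a common fixed point of $\varphi_n$ and $\psi_n$.

We use the modulus $ab$. For $n=n_0+abt$ we have $\varphi_n=\varphi_{n_0}F^{bt}$ and $\psi_n=\psi_{n_0}F^{at}$. Write $b=p\ell$ and $a=q\ell$ with $p,q$ coprime; then $p\ne q$ and $d^q=e^p$. Since $F$ is central and $bq=ap$, the two elements
\[
\varphi_n\psi_n\varphi_n^{-1}\psi_n^{-1}\qquad\text{and}\qquad\omega=\varphi_n^q\psi_n^{-p}
\]
do not depend on $t$. Both fix $c(\lambda)$. If one of them is nontrivial, it has finitely many fixed points, and (i) holds.

Suppose that both are trivial. Then $1=\deg\omega=k^{p-q}$, so $k=1$. Choose integers $p',q'$ with $pp'+qq'=1$, and put $\chi_n=\varphi_n^{p'}\psi_n^{q'}$. Then
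\[
\chi_n^p=\varphi_n,\qquad\chi_n^q=\psi_n,\qquad\chi_n=\chi_{n_0}F^{\ell t}.
\]
By the last formula, for large $t$ the permutation $\chi_n$ is the restriction of some $h_n\in\Com(F)$. By \eqref{eq:transfer}, $f^nc^{-1}$ agrees with $h_n^p$ on $P$, and $g^nc^{-1}$ agrees with $h_n^q$. As $P$ is infinite, these are identities of rational functions, and (ii) holds.
\end{proof}

\subsection{Conclusion of the proof.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $e=1$. We use the Northcott argument of \cite[Proposition 9]{HT17}. Let $K$ be a finitely generated field of definition of $f,g,c$. Every $\lambda\in Z$ has degree at most $k+1$ over $K$, being a root of a nontrivial equation $g^n=c$. Moriwaki \cite{Mo00} constructs a height $h$ on $\P^1(\overline K)$ such that $h\circ w=(\deg w)h+O(1)$ for each rational function $w$, and such that only finitely many points have bounded height and bounded degree over $K$. For a constant $C$ we then have
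\[
d^m(h(\lambda)-C)\le h(f^m(\lambda))=h(c(\lambda))\le k\,h(\lambda)+C .
\]
This bounds $h(\lambda)$ when $d^m>k$. The remaining $m$ contribute finitely many $\lambda$, so $Z$ is finite. From now on $e\ge2$.

\smallskip
\noindent\textbf{Case I.} The triple is not special and $c$ is nonconstant. Suppose that $Z$ is infinite. Either some solution is not proper, or Proposition \ref{prop:structure}(ii) applies. In both cases $f$ and $g$ have a common iterate.

Suppose that $Z_\Delta$ is infinite and that $f^n\ne g^n$ for all $n$. Then Proposition \ref{prop:structure}(ii) shows that $f$ is not special, that $c\in\cM_f$, and that $f^a=g^b$, necessarily with $a\ne b$. Some residue class in Proposition \ref{prop:classes} must have property (ii), which gives the stated condition.

Conversely, let $f^a=g^b$. For large $t$, the equation $f^{at}=c$ has $d^{at}+k$ roots with multiplicity. They all lie in $Z$, and in $Z_\Delta$ if $a=b$. By Lemma \ref{lem:mult} these roots cannot stay in a finite set as $t$ grows.

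Finally, let $k=1$, and let $f^nc^{-1}=h_n^p$ and $g^nc^{-1}=h_n^q$ for infinitely many $n$. Replacing $h_n$ by an iterate, we may assume that $p$ and $q$ are coprime. They are then determined by $d^q=e^p$, so $\deg h_n\to\infty$. Each fixed point $y$ of $h_n$ gives a point $c^{-1}(y)\in Z_\Delta$. Its multiplicity as a root of $f^n=c$ is at least the multiplicity of $y$ as a fixed point of $h_n$. The latter multiplicities add up to $\deg h_n+1$, so $Z_\Delta$ is infinite by Lemma \ref{lem:mult}.

\smallskip
\noindent\textbf{Case II.} The triple is not special and $c$ is constant. If $Z$ is infinite, then $c$ is not exceptional for $f$, relation \eqref{eq:shift} holds, and there are solutions with $n\ge b$. If $Z_\Delta$ is infinite, we can take $m=n$.

Comparing degrees in \eqref{eq:shift} gives $d^a=e^b$, so $a\le b$. Put $F=f^a$. For $n=n_0+abt$ with $n_0\ge b$ we have $f^n=f^{n_0}F^{bt}$ and $g^n=g^{n_0}F^{at}$. Since $F^{at}$ is surjective,
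\begin{equation}\label{eq:constant}
n\in S(f,g,c)\iff F^{(b-a)t}(f^{n_0}(z))=c\ \text{ for some }z\in g^{-n_0}(c).
\end{equation}
If $Z_\Delta$ is infinite, then for some $n_0$ one point $z$ serves for two values of $t$. When $d>e$ we have $b>a$, and this makes $c$ periodic under $f$.

Conversely, let $c$ be non-exceptional, and let $(\lambda,m,n)$ be a solution with $g^{n+b}=g^nf^a$. By induction, $g^{n+bt}=g^nf^{at}$. Hence $(\lambda',m+at,n+bt)$ is a solution for every $\lambda'\in f^{-at}(\lambda)$. The point $\lambda$ is not exceptional for any iterate of $f$, so $Z$ is infinite. If $m=n$, then $a\le b$ and $f^{n+bt}(\lambda')=f^{(b-a)t}(c)$. This equals $c$ if $d=e$, or if $c$ is periodic and $t$ is a multiple of its period. In either case $Z_\Delta$ is infinite.

\smallskip
\noindent\textbf{Case III.} The triple is special. Choose $M\geq1$ with $Ms,Ma_1,Mb_1\in\Lambda$. Then $M$ kills the right-hand sides of all the systems \eqref{eq:system}. The solution set of a solvable system is a coset of the group
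\[
H=\ker(\alpha^m-\zeta\gamma)\cap\ker(\beta^n-\eta\gamma).
\]
This group is finite when $f^m\neq c$, since $\alpha^m=\zeta\gamma$ and solvability would give $f^m=c$. The map $\Theta$ is at most six-to-one on $\C/\Lambda$, so unbounded orders give infinitely many $\lambda$. On the other hand, every solution $z$ has $Mz\in H$. If the orders are bounded, all solutions are therefore torsion points of bounded order. Since $\Theta$ omits at most two points, $Z$ is then finite. The same argument applies to $Z_\Delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}

A set of positive integers is a finite union of arithmetic progressions if and only if it is eventually periodic. We start with special triples. Yang and Zhong \cite[Proposition 1.15]{YZ26} proved a closely related statement on greatest common divisors in rings of integers, which they used for power maps. Here we must allow non-maximal orders and two different constants. The tool is Skolem's $p$-adic interpolation.

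\begin{lem}\label{lem:padic}
Let $K_v$ be a finite extension of $\Q_p$. Let $\alpha,\beta$ be nonzero integers of $K_v$ that are not roots of unity, and let $\gamma_1,\gamma_2$ be integers of $K_v$ that are both zero or both nonzero. For every locally constant function $\phi$ on $\P^1(K_v)$, the sequence $\phi([\alpha^n-\gamma_1:\beta^n-\gamma_2])$, which is defined for large $n$, is eventually periodic.
\end{lem}

\begin{proof}
\noindent\textbf{Case I.} Both $\alpha$ and $\beta$ are units. Choose $r\geq1$ with $\alpha^r$ and $\beta^r$ sufficiently close to $1$. For each $n_0$, the functions $\alpha^{n_0+rt}-\gamma_1$ and $\beta^{n_0+rt}-\gamma_2$ of $t$ are given by nonzero power series converging on the closed unit disc. Near any $t_0\in\Z_p$ we can cancel their common power of $t-t_0$. So their ratio extends to a continuous map $\Z_p\to\P^1(K_v)$. Its composite with $\phi$ is locally constant on a compact group, hence periodic.

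\smallskip
\noindent\textbf{Case II.} We have $\gamma_1=\gamma_2=0$. The point is $[1:(\beta/\alpha)^n]$. It converges if $|\alpha|\ne|\beta|$. Otherwise $(\beta/\alpha)^n$ is periodic modulo every power of $p$.

\smallskip
\noindent\textbf{Case III.} We have $\gamma_1\gamma_2\ne0$ and, by symmetry, $|\alpha|<1$. Then $\alpha^n-\gamma_1\to-\gamma_1\ne0$, while $\beta^n-\gamma_2$ is eventually periodic modulo every power of $p$. So the quotient $(\beta^n-\gamma_2)/(\alpha^n-\gamma_1)$ is bounded and eventually periodic modulo every power of $p$.
\end{proof}

\begin{prop}\label{prop:specialrec}
Let $(f,g,c)$ be special with $d,e\ge2$, and fix $\zeta,\eta\in U$. The set of $n$ for which \eqref{eq:system} is solvable with $m=n$ is eventually periodic.
\end{prop}

\begin{proof}
Take $M$ as above. The sequences $a_n$ and $b_n$ are orbits of self-maps of the finite set $M^{-1}\Lambda/\Lambda$, so they are eventually periodic. After restricting to large $n$ in a residue class, we may assume that the right-hand side of \eqref{eq:system} is a fixed pair $\sigma\in(M^{-1}\Lambda)^2$. We may also assume that $A_n=\alpha^n-\zeta\gamma$ and $B_n=\beta^n-\eta\gamma$ are nonzero.

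Any solution then lies in $V/\Lambda=\bigoplus_pV_p/\Lambda_p$, where $V_p=V\otimes\Q_p$ and $\Lambda_p=\Lambda\otimes\Z_p$. The components with $p\nmid M$ are solved by $z=0$. So the system is solvable if and only if, for each $p\mid M$,
\begin{equation}\label{eq:local}
\sigma\in\{(A_nz,B_nz):z\in V_p\}+\Lambda_p^2 .
\end{equation}

Let $K$ be the fraction field of $\cO$. The space $V_p$ is free of rank one over $K_p=K\otimes\Q_p=\prod_{v\mid p}K_v$. Each point $x$ of the compact space $\mathcal X=\prod_{v\mid p}\P^1(K_v)$ defines a free rank one submodule $L(x)\subset V_p^2$. Condition \eqref{eq:local} says that $\sigma\in L(x_n)+\Lambda_p^2$, where $x_n=([A_n:B_n])_{v}$.

The matrices in $1+M\cdot\mathrm{Mat}_2(\cO\otimes\Z_p)$ form an open subgroup of $\mathrm{GL}_2(K_p)$. They preserve $\Lambda_p^2$ and fix $\sigma$ modulo $\Lambda_p^2$. Hence the condition $\sigma\in L(x)+\Lambda_p^2$ is constant on the orbits of this subgroup in $\mathcal X$, and these orbits are open. By compactness, the condition is determined by the values of one locally constant function on each factor $\P^1(K_v)$. Lemma \ref{lem:padic} now shows that \eqref{eq:local} is eventually periodic in $n$.
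\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Write $S=S(f,g,c)$, and assume that $d\ge e$. The case $d=e=1$ is contained in \cite[Theorem 1.13]{YZ26}. It also follows from the Skolem--Mahler--Lech theorem, because the resultant of the two binary forms of degree $k+1$ that express $f^n=c$ and $g^n=c$ is a linear recurrence sequence in $n$. So let $d\ge2$.

The $n$ with $f^n=c$ or $g^n=c$ all lie in $S$, and they form an eventually periodic set. For a fixed $\lambda$, the set of $n$ with $f^n(\lambda)=g^n(\lambda)=c(\lambda)$ is eventually periodic as well. Consequently, $S$ is eventually periodic on every residue class that contributes only finitely many points to $Z_\Delta$. We may thus assume that $Z_\Delta$ is infinite. Then $e\ge2$, by Theorem \ref{thm:main}.

\smallskip
\noindent\textbf{Case I.} The triple is special. Apply Proposition \ref{prop:specialrec} to each pair $(\zeta,\eta)$, and the preceding paragraph to the points omitted by $\Theta$.

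\smallskip
\noindent\textbf{Case II.} The triple is not special and $c$ is constant. For each $n_0$ and $z$, the condition on the right of \eqref{eq:constant} is eventually periodic in $t$. Finitely many pairs $(n_0,z)$ account for all large $n$.

\smallskip
\noindent\textbf{Case III.} The target $c$ is nonconstant and $f^a=g^a=F$ for some $a\geq1$. Consider the class $n=r+at$, where $1\le r\le a$. If $f^r=g^r$, then $f^n=g^n$, and the whole class lies in $S$. Otherwise, for each solution the point $z=F^t(\lambda)$ is a root of the nontrivial equation $f^r=g^r$, and $c(\lambda)=f^r(z)$. So the class contributes finitely many $\lambda$.

\smallskip
\noindent\textbf{Case IV.} The triple is not special, $c$ is nonconstant, and $f^n\ne g^n$ for all $n$. By Proposition \ref{prop:structure}(ii), the hypotheses of Proposition \ref{prop:classes} hold. A class with property (i) contributes finitely many $\lambda$. In a class with property (ii), every large $n$ lies in $S$: take $\lambda=c^{-1}(y)$ for a fixed point $y$ of $h_n$.
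\end{proof}

\begin{thebibliography}{GNY19}

\bibitem[AR04]{AR04}
N.~Ailon and Z.~Rudnick.
\emph{Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$}. Acta Arith. \textbf{113} (2004), 31--38.

\bibitem[Ba09]{Ba09}
M.~Baker.
\emph{A finiteness theorem for canonical heights attached to rational maps over function fields}. J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem[BCZ03]{BCZ03}
Y.~Bugeaud, P.~Corvaja, and U.~Zannier.
\emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}. Math. Z. \textbf{243} (2003), 79--84.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler.
\emph{Heights in Diophantine geometry}. Cambridge University Press, Cambridge, 2006.

\bibitem[ESS02]{ESS02}
J.-H.~Evertse, H.~P.~Schlickewei, and W.~M.~Schmidt.
\emph{Linear equations in variables which lie in a multiplicative group}. Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem[FLM83]{FLM83}
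A.~Freire, A.~Lopes, and R.~Ma\~n\'e.
\emph{An invariant measure for rational maps}. Bol. Soc. Brasil. Mat. \textbf{14} (1983), 45--62.

\bibitem[GNY19]{GNY19}
D.~Ghioca, K.~D.~Nguyen, and H.~Ye.
\emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps}. J. Eur. Math. Soc. \textbf{21} (2019), 1571--1594.

\bibitem[HT17]{HT17}
L.-C.~Hsia and T.~J.~Tucker.
\emph{Greatest common divisors of iterates of polynomials}. Algebra Number Theory \textbf{11} (2017), 1437--1459.

\bibitem[JY26]{JY26}
Z.~Ji and J.~W.~Yap.
\emph{Non-Archimedean rigidity and the uniform dynamical Manin--Mumford for $(\P^1)^n$}. arXiv:2610.40152.

\bibitem[La83]{La83}
S.~Lang.
\emph{Fundamentals of Diophantine geometry}. Springer-Verlag, New York, 1983.

\bibitem[LP97]{LP97}
G.~Levin and F.~Przytycki.
\emph{When do two rational functions have the same Julia set?} Proc. Amer. Math. Soc. \textbf{125} (1997), 2179--2190.

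\bibitem[Mi06]{Mi06}
J.~Milnor.
\emph{On Latt\`es maps}. In: Dynamics on the Riemann sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem[Mo00]{Mo00}
A.~Moriwaki.
\emph{Arithmetic height functions over finitely generated fields}. Invent. Math. \textbf{140} (2000), 101--142.

\bibitem[NZ25]{NZ25}
C.~Noytaptim and X.~Zhong.
\emph{A finiteness result for common zeros of iterates of rational functions}. arXiv:2405.15104.

\bibitem[Os16]{Os16}
A.~Ostafe.
\emph{On some extensions of the Ailon--Rudnick theorem}. Monatsh. Math. \textbf{181} (2016), 451--471.

\bibitem[Pa21]{Pa21}
F.~Pakovich.
\emph{Commuting rational functions revisited}. Ergodic Theory Dynam. Systems \textbf{41} (2021), 295--320.

\bibitem[Ra83]{Ra83}
M.~Raynaud.
\emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}. Invent. Math. \textbf{71} (1983), 207--233.

\bibitem[Ri23]{Ri23}
J.~F.~Ritt.
\emph{Permutable rational functions}. Trans. Amer. Math. Soc. \textbf{25} (1923), 399--448.

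\bibitem[Sc99]{Sc99}
W.~M.~Schmidt.
\emph{The zero multiplicity of linear recurrence sequences}. Acta Math. \textbf{182} (1999), 243--282.

\bibitem[Ye15]{Ye15}
H.~Ye.
\emph{Rational functions with identical measure of maximal entropy}. Adv. Math. \textbf{268} (2015), 373--395; arXiv:1211.4303.

\bibitem[YZ26]{YZ26}
S.~Yang and X.~Zhong.
\emph{Dynamical GCD problems and a variant of the dynamical Mordell--Lang conjecture}. arXiv:2602.18302.

\bibitem[Zd90]{Zd90}
A.~Zdunik.
\emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}. Invent. Math. \textbf{99} (1990), 627--649.

\bibitem[Zh26]{Zh26}
G.-R.~Zhang.
\emph{Rank-two recurrence results for polynomials and questions of dynamical Mordell--Lang type}. arXiv:2605.27058, version of October 2026.

\end{thebibliography}
\end{document}
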